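# A short proof of the bounded subsolution theorem for Monge–Ampère type equations on Hermitian manifolds with boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kołodziej and Nguyen proved that the Dirichlet problem for $(\omega+dd^cu)^n=F(u,z)\mu$ on a compact Hermitian manifold with boundary has a bounded solution whenever it has a bounded subsolution. We show directly that the largest subsolution is a solution, without first solving the equation locally. The proof does not assume the case $F\equiv1$. It also removes the monotonicity hypothesis on $F$, and it requires only that $\mu$ vanish on pluripolar sets.

## 1. Introduction

Let $(\overline M,\omega)$ be a smooth compact connected Hermitian manifold of dimension $n$, with interior $M$ and nonempty boundary $\partial M$. Write $\omega_v=\omega+dd^cv$. Let $\mu$ be a positive Radon measure on $M$, let $\varphi\in C^0(\partial M)$, and let $F:\mathbb R\times M\to[0,\infty)$.

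A *subsolution* is a bounded $\omega$-plurisubharmonic ($\omega$-psh) function $v$ on $M$ such that
$$
\omega_v^n\ge F(v,z)\,\mu\quad\text{on }M,\qquad \lim_{z\to x}v(z)=\varphi(x)\quad\text{for all }x\in\partial M .
$$
It is a *solution* if the inequality is an equality.

**Theorem.** *Assume that $\mu$ vanishes on pluripolar sets. Assume that $F(t,z)$ is locally bounded, continuous in $t$ and $\mu$-measurable in $z$. Then a solution exists if and only if a subsolution exists. In that case there is a largest subsolution, and it is a solution.*

### Previous results

Kołodziej and Nguyen [KN2, Theorem 3.2] proved this equivalence when $F$ is also bounded and nondecreasing in $t$, and $\mu$ is locally dominated by Monge–Ampère measures of bounded psh functions. Such measures vanish on pluripolar sets [BT], so the Theorem contains their result.

The case $F\equiv1$ is due to Kołodziej [K1] in strictly pseudoconvex domains, and to Kołodziej and Nguyen [KN1] on Hermitian manifolds. Right-hand sides depending on $u$ were treated in $\mathbb C^n$ in [K2, CK].

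The simplest earlier proof of the full statement that I know is the original one. It has four stages.

1. The case $F\equiv1$ is solved locally [KN1, §§2–3]. This uses the Hermitian comparison principle of [KN0], mass bounds in Cegrell classes, a convergence lemma proved by integration by parts, and two successive approximations of the measure.
2. A comparison principle is proved for monotone $F$ [KN2, Proposition 2.2].
3. The local problem for general $F$ is solved by Schauder's fixed point theorem [KN2, Theorem 2.3].
4. Balayage with these local solutions shows that the Perron envelope is a solution.

Later work treats neighbouring problems. Salouf [Sa] extends the local theorem to unbounded solutions, for monotone $F$. Chen [Ch] treats $L^p$ densities on Stein spaces, using [K2] for the local step. Badiane, Lu and Zeriahi [BLZ] allow smooth non-monotone dependence on $u$ on closed manifolds, given a subsolution below a supersolution. The preprint [X], of which I have seen only excerpts, gives a Perron-type construction for Hessian equations on compact Kähler manifolds.

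### What is new

We replace stages 1–3 and the balayage by one local proposition and a short maximality argument. Let $u$ be the largest subsolution. On a ball we solve smooth equations in which a regularization of $u$ is an obstacle *from below*. This has two consequences.

* The smooth solutions lie above $u$. They are therefore uniformly bounded without any pluripotential estimate.
* Maximality forces their limit to be $u$. They then converge to $u$ from above, and the Monge–Ampère operator is continuous along such sequences.

The dependence of $F$ on $u$ is handled by subtracting a constant. Beyond the classical facts in §2, we use no pluripotential comparison principle, integration by parts, mass estimate or fixed point theorem. In particular, the torsion terms $d\omega$ and $dd^c\omega$ never appear.

Several ingredients are borrowed. Raising a subsolution that is not a supersolution is the idea of Ishii's form of Perron's method [I]. Penalization of obstacle problems is classical; see [Be] for its use with psh envelopes. The Lemma in §3 and its proof are essentially Cegrell's [Ce, proof of Lemma 5.2]. Smoothing the measure by averaging goes back to [Ce, GZ1]. The truncation $\max(w,w_j+\varepsilon_j)$ is as in [KN1, Lemma 3.6].

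## 2. The results we quote

For $\omega$-psh or psh functions, we say that $v_j\to v$ *boundedly* if the $v_j$ are uniformly bounded and converge to $v$ in $L^1_{\rm loc}$. The limit is always taken to be $\omega$-psh, respectively psh. We write $dV$ for Lebesgue measure on $\mathbb C^n$, and $^*$ for upper semicontinuous regularization.

### Bedford–Taylor theory

We use Choquet's lemma, the gluing lemma for psh functions, and the following three local facts [BT, GZ2].

**(P1)** A uniformly bounded sequence of $\omega$-psh (or psh) functions has a boundedly convergent subsequence. If $v_j\to v$ boundedly, then $(\sup_{k\ge j}v_k)^*$ decreases to $v$, and $\limsup_j v_j=v$ outside a pluripolar set.

**(P2)** Let $v_j\to v$ boundedly. If $(v_j)$ is increasing, or if $v_j\ge v$ for all $j$, then $\omega_{v_j}^n\to\omega_v^n$ weakly.

**(P3)** For bounded $\omega$-psh functions $v$ and $w$,
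$$
\omega_{\max(v,w)}^n\ \ge\ \mathbf 1_{\{v\ge w\}}\,\omega_v^n+\mathbf 1_{\{v<w\}}\,\omega_w^n .
$$

In the second case of (P2) we have $v\le v_j\le(\sup_{k\ge j}v_k)^*\downarrow v$. Hence $v_j\to v$ in capacity, and [GZ2, Theorem 4.26] applies.

These facts do not require $\omega$ to be closed (cf. [DK]). Locally, choose a smooth $g$ with $dd^cg\ge\omega$. Then $v+g$ is psh, and the positive measure $\omega_v^n$ is
$$
\omega_v^n=\sum_{k=0}^n\binom nk\,\bigl(dd^c(v+g)\bigr)^k\wedge(\omega-dd^cg)^{n-k}.
$$
So the convergence theorems and plurifine locality carry over term by term. As usual, (P3) follows by applying locality to $\max(v+\varepsilon,w)$ and letting $\varepsilon\downarrow0$.

### Two Dirichlet problems with smooth data

**(L)** For every $\phi\in C^\infty(\partial M)$ there is $h\in C^\infty(\overline M)$ with $\omega_h\wedge\omega^{n-1}=-\omega^n$ and $h=\phi$ on $\partial M$.

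This is the classical Dirichlet problem for a linear elliptic operator with no zeroth-order term.

**(S)** Let $B\subset\mathbb C^n$ be a ball and $\omega$ a smooth Hermitian form on $\overline B$. Let $\psi\in C^\infty(\overline B\times\mathbb R)$ be positive, bounded and nondecreasing in the last variable. Suppose that $v\in C^\infty(\overline B)$ satisfies $\omega_v>0$ and $\omega_v^n\ge\psi(z,v)\,dV$ on $\overline B$. Then there is $w\in C^\infty(\overline B)$ with
$$
\omega_w>0,\qquad \omega_w^n=\psi(z,w)\,dV,\qquad w=v\ \text{ on }\partial B .
$$

For $n\ge2$ this is a special case of [GL, Theorem 1.1], the Hermitian version of the Caffarelli–Kohn–Nirenberg–Spruck theorem. The earlier proof also relies on that theorem; see [KN1, Lemma 3.2]. For $n=1$ the equation is semilinear, and the classical method of sub- and supersolutions applies. The supersolution is the solution of $\omega_h=0$ with $h=v$ on $\partial B$.

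We use only the existence statement in (S), and no estimate for $w$.

## 3. The local step

**Lemma.** *Let $\sigma$ be a finite positive measure on an open set $\Omega\subset\mathbb C^n$, vanishing on pluripolar sets. If $v_j$ and $v$ are psh on $\Omega$ and $v_j\to v$ boundedly, then $v_j\to v$ in $L^1(\sigma)$.*

*Proof.* By (P1), $(v_j-v)^+\to0$ $\sigma$-almost everywhere, hence in $L^1(\sigma)$. Since $|a|=2a^+-a$, it suffices to show that $v_j\to v$ weakly in $L^2(\sigma)$.

The sequence is bounded in $L^2(\sigma)$. Let $f$ be the weak limit of a subsequence. By Mazur's lemma there are convex combinations $\tilde v_k$ of $\{v_j:j\ge k\}$ that converge to $f$ in $L^2(\sigma)$. After extraction they converge $\sigma$-almost everywhere. The $\tilde v_k$ are psh and tend to $v$ boundedly. So (P1) gives $f=\limsup_k\tilde v_k=v$ $\sigma$-almost everywhere. ∎

The next statement says that either $\omega_u^n\le\sigma$, or $u$ can be raised to a function whose Monge–Ampère measure is at least $\sigma$ wherever it has been raised.

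**Proposition.** *Let $B\subset\mathbb C^n$ be a ball. Let $\omega$ be a smooth Hermitian form and $u$ a bounded $\omega$-psh function on a neighbourhood of $\overline B$. Let $\sigma$ be a finite positive measure on $B$ that vanishes on pluripolar sets. Then there is a bounded $\omega$-psh function $w\ge u$ on $B$ such that:*

(a) *$\limsup_{B\ni z\to x}w(z)\le u(x)$ for every $x\in\partial B$;*

(b) *if $w=u$ on all of $B$, then $\omega_u^n\le\sigma$ on $B$;*

(c) *$\omega_w^n\ge\mathbf 1_{\{w>u\}}\,\sigma$.*

*Proof.* **Construction.** Fix $g=A|z|^2$ with $dd^cg\ge\omega$ near $\overline B$. Let $\rho\ge0$ be a smooth radial function of integral one, supported in the unit ball, and put $\rho_j(z)=j^{2n}\rho(jz)$. Extend $\sigma$ by zero to $\mathbb C^n$. For large $j$ set
$$
f_j=\sigma*\rho_j,\qquad u_j=(u+g)*\rho_j-g+\frac Cj|z|^2 .
$$
The $u_j$ are smooth and decrease to $u$ on $\overline B$. The function $g*\rho_j-g$ is constant, and $\omega-\omega*\rho_j=O(1/j)$. So, for a large fixed $C$,
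$$
\omega_{u_j}\ \ge\ \omega-\omega*\rho_j+\frac Cj\,dd^c|z|^2\ >\ 0\quad\text{on }\overline B .
$$
Choose $0<\delta_j<1/j$ with $\omega_{u_j}^n>\delta_j\,dV$ on $\overline B$.

Let $\theta:\mathbb R\to[0,1]$ be smooth and nondecreasing, with $\theta=0$ on $(-\infty,0]$ and $\theta=1$ on $[1,\infty)$. Since $\theta(0)=0$, we may apply (S) with $v=u_j$. It gives an $\omega$-psh function $w_j\in C^\infty(\overline B)$ with
$$
\omega_{w_j}^n=\Bigl[\theta\bigl(j(w_j-u_j)\bigr)f_j+\delta_j\Bigr]dV,\qquad w_j=u_j\ \text{ on }\partial B. \tag{1}
$$

We have $w_j\ge u_j$. Otherwise $w_j-u_j$ has a negative interior minimum. At that point $\omega_{w_j}\ge\omega_{u_j}>0$, so $\delta_j\,dV=\omega_{w_j}^n\ge\omega_{u_j}^n$, contrary to the choice of $\delta_j$.

Let $H_k$ be the harmonic function on $B$ with boundary values $u_k+g$. Since $w_j+g$ is subharmonic,
$$
u\le u_j\le w_j\le H_k-g\qquad\text{for }j\ge k .
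$$
By (P1), along a subsequence $w_j\to w$ boundedly on $B$, and $u\le w\le H_k-g$ for every $k$. Here and below, subsequences keep their original indices.

**Proof of (a).** The last bound gives $\limsup_{z\to x}w(z)\le u_k(x)$ for $x\in\partial B$. Let $k\to\infty$.

**Proof of (b).** If $w=u$, then $w_j\ge u$ and $w_j\to u$ boundedly. By (P2) and (1),
$$
\omega_u^n=\lim_j\omega_{w_j}^n\le\lim_j\,(f_j+\delta_j)\,dV=\sigma\quad\text{on }B .
$$

**Proof of (c).** Fix a continuous function $\chi\ge0$ with compact support in a ball $B'\Subset B$. On $B'\times\{|y|\le1\}$ put
$$
P=\sigma|_{B'}\otimes\rho\,dV,\qquad T_j(z,y)=z+y/j .
$$
For large $j$ the map $T_j$ takes values in $B$. By the definition of convolution, every Borel function $\xi\ge0$ on $B$ satisfies
$$
\int_B\xi f_j\,dV\ \ge\ \int\xi\circ T_j\,dP. \tag{2}
$$

If $\omega$-psh functions $v_j$ tend boundedly to $v$ on $B$, then
$$
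v_j\circ T_j\longrightarrow v(z)\quad\text{in }L^1(P). \tag{3}
$$
Indeed, for fixed $y$ the psh functions $(v_j+g)(\cdot+y/j)$ tend boundedly to $v+g$ on $B'$, because translation is continuous in $L^1$. By the Lemma they converge in $L^1(\sigma|_{B'})$. Subtracting $g(\cdot+y/j)$ and applying dominated convergence in $y$ gives (3).

Apply (3) to $(w_j)$, to $(u_j)$ and to the constant sequence $w$. In particular,
$$
\varepsilon_j:=\frac1j+\bigl\|(w_j-w)\circ T_j\bigr\|_{L^1(P)}^{1/2}\longrightarrow0 .
$$
Moreover,
$$
\varepsilon_j^{-1}(w_j-w)\circ T_j\to0,\qquad (w_j-u_j)\circ T_j\to w(z)-u(z)
$$
in $L^1(P)$. After a further extraction, both limits hold $P$-almost everywhere. Hence, for $P$-almost every $(z,y)$ with $w(z)>u(z)$, the point $T_j(z,y)$ lies for all large $j$ in
$$
E_j=\{w_j+\varepsilon_j>w\}\cap\{w_j>u_j+1/j\}.
$$

Put $W_j=\max(w,w_j+\varepsilon_j)$. By (P3) and (1), $\omega_{W_j}^n\ge\mathbf 1_{E_j}f_j\,dV$. Also $W_j\ge w$ and $W_j\to w$ boundedly. Now (P2), (2) and Fatou's lemma give
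$$
\int\chi\,\omega_w^n=\lim_j\int\chi\,\omega_{W_j}^n
\ \ge\ \liminf_j\int(\chi\mathbf 1_{E_j})\circ T_j\,dP
\ \ge\ \int_{\{w>u\}}\chi\,d\sigma .
$$
Since $\chi$ was arbitrary, (c) follows. ∎

## 4. Proof of the Theorem

Every solution is a subsolution. Conversely, suppose that the set $\mathcal S$ of subsolutions contains a function $\underline u$. Note that $F(v(z),z)$ is $\mu$-measurable for every bounded Borel function $v$, as one sees by approximating $v$ by simple functions.

### Step 1. There is a largest subsolution.

Given $\varepsilon>0$, take $h$ as in (L) with $\varphi\le h\le\varphi+\varepsilon$ on $\partial M$. The form $\omega_h$ has a negative eigenvalue at every point. So, for $v\in\mathcal S$, the function $v-h$ is strictly subharmonic on some small holomorphic disc through each point of $M$. It therefore has no interior maximum, and $v\le h$.

Thus $u=(\sup_{v\in\mathcal S}v)^*$ is $\omega$-psh and satisfies $\underline u\le u\le h$. In particular $u$ is bounded. Since $\varepsilon$ is arbitrary, $u$ tends to $\varphi$ at $\partial M$.

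By (P3), $\mathcal S$ is closed under finite maxima. Choquet's lemma then gives an increasing sequence $v_j\in\mathcal S$ that tends to $u$ boundedly. By (P1) it converges to $u$ outside a pluripolar set, hence $\mu$-almost everywhere. By (P2) and dominated convergence,
$$
\omega_u^n=\lim_j\omega_{v_j}^n\ \ge\ \lim_jF(v_j,z)\,\mu=F(u,z)\,\mu .
$$
So $u$ is the largest element of $\mathcal S$.

### Step 2. The reverse inequality.

Let $B\Subset M$ be a ball, relatively compact in a coordinate chart, with $\mu(\partial B)=0$. Such balls cover $M$, since only countably many concentric spheres can carry mass. Fix $s>0$ and put
$$
F_s(z)=\sup_{0\le t\le s}F\bigl(u(z)+t,z\bigr).
$$
This function is bounded on $B$. It is $\mu$-measurable because the supremum may be taken over rational $t$.

Apply the Proposition to $u$ and $\sigma=F_s\,\mu|_B$, and let $w$ be the resulting function. Set
$$
m=\sup_B(w-u)\ge0,\qquad c=\max(m-s,0),\qquad
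\tilde u=\begin{cases}\max(u,w-c)&\text{on }B,\\ u&\text{on }M\setminus B.\end{cases}
$$
By (a) and the gluing lemma, $\tilde u$ is $\omega$-psh. It equals $u$ near $\partial M$, and $u\le\tilde u\le u+s$. The last inequalities give $F_s\ge F(\tilde u,\cdot)$.

Since $c\ge0$, we have $\{u<w-c\}\subset\{u<w\}$. So (P3) and (c) give, on $B$,
$$
\omega_{\tilde u}^n\ \ge\ \mathbf 1_{\{u\ge w-c\}}F(u,z)\,\mu+\mathbf 1_{\{u<w-c\}}F_s\,\mu\ \ge\ F(\tilde u,z)\,\mu .
$$
The inequality $\omega_{\tilde u}^n\ge F(\tilde u,z)\mu$ also holds on the open set $M\setminus\overline B$, where $\tilde u=u$. It holds on $\partial B$ because $\mu(\partial B)=0$.

Hence $\tilde u\in\mathcal S$, and so $\tilde u\le u$. This says that $m\le c=\max(m-s,0)$, which forces $m=0$. Thus $w=u$ on $B$, and (b) gives
$$
\omega_u^n\le F_s\,\mu\quad\text{on }B .
$$

As $s\downarrow0$, the functions $F_s$ decrease to $F(u,\cdot)$ by the continuity of $F$ in $t$. Therefore $\omega_u^n\le F(u,z)\mu$ on $B$, and hence on $M$. Together with Step 1, this shows that $u$ is a solution. ∎

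## 5. Remarks

**The case $F\equiv1$.** Here a subsolution gives $\mu\le\omega_{\underline u}^n$, so $\mu$ automatically vanishes on pluripolar sets. The argument therefore also reproves [KN1, Theorem 1.2]. Taking $\omega=dd^c|z|^2$ on a smoothly bounded domain in $\mathbb C^n$ gives Kołodziej's subsolution theorem [K1] for that domain.

**The hypothesis on $\mu$ cannot be dropped.** On the unit disc take $\omega=dd^c|z|^2$, $\varphi=0$ and $F(t,z)=\min(t^+,1)$, and let $\mu$ be the Dirac mass at $0$. The zero function is a subsolution. If $u$ were a bounded solution, then $\omega_u=F(u(0),0)\mu$ could have no atom. Hence $F(u(0),0)=0$ and $\omega_u=0$. The second equation gives $u=1-|z|^2$, which contradicts the first.

## References

Statement numbers in [GL], [KN1] and [KN2] refer to the arXiv versions.

[BLZ] P. Badiane, C. H. Lu, A. Zeriahi, *Complex Monge–Ampère equations on Hermitian manifolds: from bounded to smooth solutions*, arXiv:2610.06473.

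[BT] E. Bedford, B. A. Taylor, *A new capacity for plurisubharmonic functions*, Acta Math. 149 (1982), 1–40.

[Be] R. J. Berman, *From Monge–Ampère equations to envelopes and geodesic rays in the zero temperature limit*, Math. Z. 291 (2019), 365–394.

[Ce] U. Cegrell, *Pluricomplex energy*, Acta Math. 180 (1998), 187–217.

[CK] U. Cegrell, S. Kołodziej, *The equation of complex Monge–Ampère type and stability of solutions*, Math. Ann. 334 (2006), 713–729.

[Ch] H. Chen, *Regularity of solutions to Monge–Ampère equations on Stein spaces*, arXiv:2607.07599.

[DK] S. Dinew, S. Kołodziej, *Pluripotential estimates on compact Hermitian manifolds*, Adv. Lect. Math. 21, International Press, 2012.

[GL] B. Guan, Q. Li, *Complex Monge–Ampère equations and totally real submanifolds*, Adv. Math. 225 (2010), 1185–1223; arXiv:0910.1851.

[GZ1] V. Guedj, A. Zeriahi, *The weighted Monge–Ampère energy of quasiplurisubharmonic functions*, J. Funct. Anal. 250 (2007), 442–482.

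[GZ2] V. Guedj, A. Zeriahi, *Degenerate Complex Monge–Ampère Equations*, EMS Tracts in Mathematics 26, 2017.

[I] H. Ishii, *Perron's method for Hamilton–Jacobi equations*, Duke Math. J. 55 (1987), 369–384.

[K1] S. Kołodziej, *The range of the complex Monge–Ampère operator, II*, Indiana Univ. Math. J. 44 (1995), 765–782.

[K2] S. Kołodziej, *Weak solutions of equations of complex Monge–Ampère type*, Ann. Polon. Math. 73 (2000), 59–67.

[KN0] S. Kołodziej, N. C. Nguyen, *Weak solutions to the complex Monge–Ampère equation on Hermitian manifolds*, Contemp. Math. 644 (2015), 141–158.

[KN1] S. Kołodziej, N. C. Nguyen, *The Dirichlet problem for the Monge–Ampère equation on Hermitian manifolds with boundary*, arXiv:2112.10042.

[KN2] S. Kołodziej, N. C. Nguyen, *Weak solutions to Monge–Ampère type equations on compact Hermitian manifold with boundary*, arXiv:2208.13129.

[Sa] M. Salouf, *Degenerate complex Monge–Ampère equations with non-Kähler forms in bounded domains*, arXiv:2303.04897.

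[X] *Optimal integrability of $m$-subharmonic functions, complex Hessian equations and applications*, arXiv:2612.11316.
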